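\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{coroll}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\KL}{\mathsf{D}}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}

\title[CFTP and stability for PCA in any dimension]{Coupling from the past and stability for probabilistic cellular automata in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, which probabilistic cellular automata with positive rates admit a local coupling-from-the-past flow with exponentially decaying coalescence time. They are those that return to equilibrium exponentially fast, in total variation on the whole lattice, after a finite set of sites has been overwritten. This property is equivalent to a finite-size condition, so it survives every small perturbation of the transition probabilities. We assume no monotonicity, no reversibility and no regularity of the invariant measure. In dimension one the property is equivalent to exponential ergodicity, and we obtain a new proof of a theorem of B\'erard. In higher dimensions we derive a weaker form of it from exponential ergodicity; whether the full property follows is left open.
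\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and the main result}

A probabilistic cellular automaton (PCA) is a Markov chain that updates all the sites of a lattice at once, by a local random rule (see \cite{Too,MST} for background). Fix a dimension $d\geq1$ and a finite alphabet $\A$. Distances in $\Z^d$ are measured in the sup norm. We write $B_r=\iv{-r,r}^d$ and $I^{+r}=I+B_r$, and $\pi_I$ denotes the restriction of a configuration or a measure to $I$. The local rule is a transition kernel $\K$ from $\A^{B_1}$ to $\A$; longer ranges reduce to this one by grouping sites into cubes. Given $X_{t-1}\in\A^{\Z^d}$, the variables $X_t(x)$ are independent, and $X_t(x)$ has law $\K(\pi_{x+B_1}X_{t-1},\cdot)$. Let $P$ be the transition operator of this chain.

As in \cite{Ber}, the PCA has \emph{positive rates} if some letter $w$, fixed from now on, satisfies $\K(\mathbf v,w)>0$ for all $\mathbf v$. It is \emph{strictly positive} if every letter does. It is \emph{exponentially ergodic} if there are a probability measure $\mu$ and constants $a,b>0$ such that, for all $\xi$, all finite $I$ and all $t\geq0$,
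\begin{equation}\label{e:ergodic}
\TV\big(\pi_IP^t(\xi,\cdot),\pi_I\mu\big)\leq a|I|e^{-bt}.
\end{equation}
Then $\mu$ is the only invariant measure, and in particular it is translation invariant.

Coupling from the past (CFTP, \cite{ProWil}) asks for much more: all initial conditions must be driven to the same value on a single probability space. A \emph{local CFTP flow} is an i.i.d.\ sequence $\Phi_1,\Phi_2,\ldots$ of random maps from $\A^{\Z^d}$ to itself such that, for some integers $L,M,r\geq1$:
\begin{itemize}
\item[\textbullet] $\Phi_1(\xi)$ has law $P^L(\xi,\cdot)$ for every $\xi$;
\item[\textbullet] there are an i.i.d.\ family $(U_z)_{z\in\Z^d}$ and a measurable function $F$ such that, for all $z$ and $\xi$, the restriction of $\Phi_1(\xi)$ to $Mz+\iv{0,M-1}^d$ equals $F\big((U_{z+z'})_{z'\in B_r},\pi_{Mz+B_r}\xi\big)$;
\item[\textbullet] the coalescence times $N_x=\inf\{n;\ \pi_x\circ\Phi_1\circ\cdots\circ\Phi_n\text{ is constant}\}$ satisfy $\P(N_x>n)\leq c_1e^{-c_2n}$, with $c_1,c_2>0$ independent of $x$.
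\end{itemize}

B\'erard \cite{Ber} proved that, for $d=1$, every exponentially ergodic PCA with positive rates has such a flow. He deduced a finite-size criterion and stability under perturbation. He asked what happens for $d\geq2$, noting that mixing conditions involving boundary conditions might suffice but would be hard to relate to familiar ones.

We identify the exact condition, and it involves no boundary. Let $\xi[I\leftarrow\zeta]$ be the configuration obtained from $\xi$ by writing the pattern $\zeta$ on $I$, and let $\mu[I\leftarrow\zeta]$ be its law when $\xi\sim\mu$. We say that the PCA \emph{recovers exponentially} if it has an invariant measure $\mu$ such that, for some $a,b>0$, all finite $I$, all $\zeta\in\A^I$ and all $t\geq0$,
\begin{equation}\label{e:recover}
\TV\big(\mu[I\leftarrow\zeta]P^t,\mu\big)\leq a|I|e^{-bt}.
\end{equation}
In \eqref{e:ergodic} the initial condition is arbitrary and the observation is confined to $I$. In \eqref{e:recover} the disturbance is confined to $I$ and the observation is arbitrary. A much slower recovery turns out to be enough. For an exponentially ergodic PCA with positive rates, define the \emph{recovery time}
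\[
\tau(\ell)=\inf\big\{t\geq1;\ \TV\big(\mu[I\leftarrow w]P^t,\mu\big)\leq\ell^{-3d}\text{ for all }I\subset B_\ell\big\},
\]
where $w$ also stands for the constant pattern.

It remains to describe the finite-size condition. Let $(\Gamma_{x,t})_{x\in\Z^d,t\geq1}$ be i.i.d.\ random maps from $\A^{B_1}$ to $\A$, whose values $\Gamma_{x,t}(\mathbf v)\sim\K(\mathbf v,\cdot)$ are independent for different $\mathbf v$. The \emph{basic coupling} is defined by $X^\xi_0=\xi$ and $X^\xi_t(x)=\Gamma_{x,t}(\pi_{x+B_1}X^\xi_{t-1})$. For a finite set $Q$, called the \emph{window}, let $\Gamma^Q_t=(\Gamma_{x,u})_{x\notin Q,\,1\leq u\leq t}$ and
\[
\Delta^Q_t(\xi,\xi')=\TV\big(\Law(X^\xi_t,\Gamma^Q_t),\Law(X^{\xi'}_t,\Gamma^Q_t)\big).
\]
This measures how well $\xi$ can be told from $\xi'$ by someone who sees the final configuration and all the randomness used outside the window. Finally, set
\[
\rho(R,T)=(2T+1)^d\,\sup\big\{\Delta^{B_R}_T(\xi,\xi');\ \xi\text{ and }\xi'\text{ agree outside }\{0\}\big\}.
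\]
This number is determined by a finite portion of space-time (Lemma \ref{l:window}).

\begin{theo}\label{t:main}
For a PCA on $\Z^d$ with positive rates, $d\geq1$, the following are equivalent:
\begin{itemize}
\item[(i)] it recovers exponentially;
\item[(ii)] it is exponentially ergodic and $\displaystyle\liminf_{\ell\to\infty}\ \tau(\ell)^{d-1}\,\frac{\log\ell}{\ell}=0$;
\item[(iii)] $\rho(R,T)<1$ for some integers $R,T\geq1$;
\item[(iv)] it admits a local CFTP flow.
\end{itemize}
\end{theo}

Exponential ergodicity alone already forces a return to equilibrium on the whole lattice at an exponential rate, with a larger prefactor than in \eqref{e:recover}.

\begin{theo}\label{t:return}
For an exponentially ergodic PCA on $\Z^d$ with positive rates, there are constants $C,\gamma>0$ such that, for all $\ell\geq1$, $I\subset B_\ell$ and $t\geq0$,
\[
\TV\big(\mu[I\leftarrow w]P^t,\mu\big)\leq e^{C\ell^d-\gamma t}.
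\]
In particular $\tau(\ell)=O(\ell^d)$.
\end{theo}

When $d=1$, the second requirement in (ii) is automatic, so Theorem \ref{t:main} contains the theorem of \cite{Ber}. Our proof does not use that result.

\subsection{Consequences}

The main consequence is that the class described by Theorem \ref{t:main} is open.

\begin{coroll}\label{c:stable}
Let $\K$ have positive rates and satisfy the conditions of Theorem \ref{t:main}. Then so does every kernel in a neighbourhood of $\K$. All these kernels are exponentially ergodic, and the constants in \eqref{e:ergodic} and \eqref{e:recover} can be chosen uniformly over the neighbourhood.
\end{coroll}

For a kernel with rational entries, membership in this class can be certified by a finite search for a pair $(R,T)$ as in (iii). The flow in (iv) gives exact samples of $\mu$ on any finite set.

The two theorems also exhibit a gap in the possible recovery times. If $d\geq2$ and the PCA is exponentially ergodic with positive rates, then either $\tau(\ell)=O(\log\ell)$, or
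\begin{equation}\label{e:gap}
c\,(\ell/\log\ell)^{1/(d-1)}\leq\tau(\ell)\leq C\ell^d\quad\text{for all large }\ell.
\end{equation}
In the plane, for instance, recovery in time $\ell^{0.99}$ implies recovery in logarithmic time.

The conditions of Theorem \ref{t:main} can be checked by standard methods that do not by themselves give stability. Below, $\KL(\cdot\,\|\,\cdot)$ denotes relative entropy on the whole lattice.

\begin{coroll}\label{c:classes}
In any dimension, a PCA with positive rates satisfies the conditions of Theorem \ref{t:main}, and hence the conclusion of Corollary \ref{c:stable}, in each of the following cases:
\begin{itemize}
\item[(a)] it is exponentially ergodic and reversible;
\item[(b)] it is strictly positive, and there are an invariant measure $\mu$, an integer $T$ and $\lambda<1$ such that $\KL(\nu P^T\|\mu)\leq\lambda\KL(\nu\|\mu)$ for all $\nu$;
\item[(c)] it is strictly positive and has an invariant Bernoulli measure;
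\item[(d)] there are $T$ and $\lambda<1$ such that, whenever $\xi$ and $\xi'$ differ at one site, $P^T(\xi,\cdot)$ and $P^T(\xi',\cdot)$ have a coupling with at most $\lambda$ disagreements on average.
\end{itemize}
\end{coroll}

No locality is required of the coupling in (d). Case (c) includes every surjective cellular automaton followed by positive additive noise. Exponential ergodicity in case (c) is a theorem of Marcovici and Taati \cite{MarTaa}; we extend it to all nearby kernels, whose invariant measures are in general unknown.

\subsection{Discussion}

We do not prove that exponential ergodicity implies the conditions of Theorem \ref{t:main} when $d\geq2$, and we know of no counterexample. Our results reduce this question to ruling out \eqref{e:gap}. We also do not treat continuous time.

For Gibbs measures and their reversible dynamics, equivalences between mixing properties and finite-size conditions are classical \cite{DobShl,StrZeg}. Theorem \ref{t:main} is a counterpart for dynamics whose invariant measure need not be Gibbsian. Besides \cite{Ber}, the closest earlier results are the following. Maes and Shlosman \cite{MaeShl} gave finite-size sufficient conditions for the ergodicity of a PCA. For monotone systems, convergence to equilibrium translates directly into coalescence \cite{vdBSte}, and Crawford and De Roeck \cite{CraDeR} used this to prove the stability of exponential ergodicity for attractive particle systems. Without monotonicity, rapid mixing is known to keep local expectations close under perturbation \cite{CLMP}, which does not give uniqueness of the perturbed invariant measure. For quantum dynamics, rapid mixing can be destroyed by small perturbations \cite{MRSCT}.

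The difficulty is that a discrepancy may be invisible in every box controlled by \eqref{e:ergodic}, yet remain encoded in long-range correlations that a perturbation could exploit. We address this by counting information. Even with the randomness outside a window revealed, the final configuration retains an amount of information about the early noise that is roughly of the order of the \emph{surface} of the window. The number of independent places where the noise could have erased a given set is of the order of the \emph{volume}. So, at equilibrium, an erasure that is not too improbable leaves almost no trace. The erasure needed to stop a large discrepancy is too improbable when $d\geq2$. Recovery lets us split such a discrepancy into small ones, each lying in an equilibrium environment.

Several ingredients have precedents. Comparing surface and volume terms is familiar from \cite{Hol,AizWeh}, and Lemma \ref{l:info} is in the spirit of the information inequalities of \cite{Mon}. Forcing boundary sites by means of the noise appears in \cite{MOS,Ber}. Lemma \ref{l:iterate} is a form of path coupling \cite{BubDye}. Lemma \ref{l:doeblin} combines sampling with shared randomness (see \cite{AngSpi}) with the two-step scheme of \cite{Ber}, which first reduces the number of configurations and then applies a union bound. The first-moment bound on $N_x$ is also taken from \cite{Ber}.

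\subsection{Organization of the paper}

Section \ref{s:couplings} gathers three lemmas on finite probability spaces. Section \ref{s:windows} treats windows and erasures. Section \ref{s:proof} proves the theorems and their corollaries. Throughout, $C$ denotes a constant that depends only on the PCA and may change from line to line.

\section{Couplings}\label{s:couplings}

Recall that two laws have a coupling that fails with probability equal to their total variation distance. We call such a coupling optimal.

\begin{lemma}\label{l:marginal}
Let $\nu,\nu'$ be probability measures on a finite set $S_1\times S_2$ with the same first marginal. They have a coupling in which the first coordinates always agree and the second coordinates differ with probability $\TV(\nu,\nu')$.
\end{lemma}

\begin{proof}
Draw the first coordinate, then couple the two conditional laws optimally. The mean distance between these conditional laws is $\TV(\nu,\nu')$.
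\end{proof}

The next lemma turns pairwise bounds into a simultaneous one, with a loss that is only logarithmic in the number of initial states.

\begin{lemma}\label{l:doeblin}
Let $S_0,S_1,S_2$ be finite sets, and let $K_i$ be a transition kernel from $S_{i-1}$ to $S_i$ for $i=1,2$. Assume that any two rows of $K_1$, and any two rows of $K_2$, are within total variation distance $\alpha\in(0,1/2]$. Then there is a probability measure $\varrho$ on $S_2$ such that
\[
K_1K_2(e,\cdot)\geq\big(1-(\log_2|S_0|+4)\alpha\big)\varrho\qquad\text{for all }e\in S_0.
\]
\end{lemma}

\begin{proof}
Let $p$ be a row of $K_1$. For each $e$, choose a measure $\nu_e\leq\min(K_1(e,\cdot),p)$ of mass $1-\alpha$. Take independent variables $Y_i\sim p$ and $U_i$ uniform on $[0,1]$, $i\geq1$, and let $i(e)$ be the first $i$ with $U_i\,p(Y_i)\leq\nu_e(Y_i)$. Then $Y_{i(e)}$ has law $\nu_e/(1-\alpha)$, and $\P(i(e)>n)=\alpha^n$.

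Toss one independent coin. With probability $1-\alpha$, set $\psi_1(e)=Y_{i(e)}$ for all $e$. Otherwise, draw each $\psi_1(e)$ from $(K_1(e,\cdot)-\nu_e)/\alpha$. Thus $\psi_1(e)\sim K_1(e,\cdot)$. Independently of all this, fix $y_0\in S_1$, draw $\psi_2(y_0)\sim K_2(y_0,\cdot)$, and couple each $\psi_2(y)\sim K_2(y,\cdot)$ optimally with it. Then $\psi_2\circ\psi_1(e)$ has law $K_1K_2(e,\cdot)$.

Let $n=\lceil\log_2|S_0|\rceil+1$. Outside an event of probability $\alpha+|S_0|\alpha^n\leq2\alpha$, the image of $\psi_1$ lies in $\{Y_1,\ldots,Y_n\}$. Outside an event of probability $n\alpha$, the map $\psi_2$ sends these $n$ points to $\psi_2(y_0)$. So $\psi_2\circ\psi_1$ is constant with probability at least $1-(n+2)\alpha$. Take for $\varrho$ the law of its value given that it is constant.
\end{proof}

The last lemma is the information count. We write $H$ for entropy and $\MI$ for mutual information, and use their basic properties (see \cite{CovTho}).

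\begin{lemma}\label{l:info}
Let $Z=(Z_1,\ldots,Z_n)$ be independent Bernoulli variables with parameter $q>0$, and let $Y,O$ take values in finite sets $\mathcal Y,\mathcal O$. Assume that the conditional law of $Y$ given $Z$ is always within total variation distance $\alpha$ of a fixed law. Then
\[
\sum_{i=1}^n\TV\big(\Law(Y,O\mid Z_i=1),\Law(Y,O)\big)^2\leq\frac{\log2+\alpha\log|\mathcal Y|+\log|\mathcal O|}{2q}.
\]
\end{lemma}

\begin{proof}
Call $d_i$ the $i$-th distance. By Pinsker's inequality,
\[
\MI(Z_i;Y,O)\geq q\,\KL\big(\Law(Y,O\mid Z_i=1)\,\|\,\Law(Y,O)\big)\geq2qd_i^2.
\]
Since the $Z_i$ are independent,
\[
\sum_i\MI(Z_i;Y,O)\leq\MI(Z;Y,O)\leq\MI(Z;Y)+\log|\mathcal O|.
\]
Using an optimal coupling conditionally on $Z$, we can construct $Y'$ independent of $Z$ with $\P(Y\neq Y')\leq\alpha$. Fano's inequality then gives
\[
\MI(Z;Y)\leq\MI(Z;Y')+H(Y\mid Y')\leq\log2+\alpha\log|\mathcal Y|.\qedhere
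\]
\end{proof}

\section{Windows}\label{s:windows}

We use repeatedly that $X^\xi_t(x)$ depends only on $\pi_{x+B_t}\xi$ and on the maps $\Gamma_{y,u}$ with $1\leq u\leq t$ and $|y-x|\leq t-u$. We call this space-time set the \emph{cone} of $(x,t)$.

\subsection{Dynamics within a window}

Let $\omega$ assign a map $\A^{B_1}\to\A$ to each space-time point $(x,u)$ with $x\notin Q$. Using these fixed maps outside $Q$, and the random maps $\Gamma_{x,u}$ inside $Q$, defines an inhomogeneous Markov chain. Let $P^\omega_{u,v}$ be its transition operator from time $u$ to time $v$. Then
\begin{equation}\label{e:average}
\Delta^Q_t(\xi,\xi')=\E\,\TV\big(P^\omega_{0,t}(\xi,\cdot),P^\omega_{0,t}(\xi',\cdot)\big),\qquad\text{where }\omega=\Gamma^Q_t.
\end{equation}

\begin{lemma}\label{l:window}
The following properties hold.
\begin{itemize}
\item[(a)] $\Delta^Q_t$ satisfies the triangle inequality and is non-increasing in $Q$.
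\item[(b)] $\Delta^Q_{s+t}(\xi,\xi')\leq\E\,\Delta^Q_t(X^\xi_s,X^{\xi'}_s)$.
\item[(c)] If $\xi$ and $\xi'$ agree outside $Q$, the distance under the expectation in \eqref{e:average} depends only on the restrictions of $\xi$, $\xi'$ and $\omega$ to $Q^{+2t}$. In particular $\rho(R,T)$ is a continuous function of $\K$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because enlarging $Q$ reveals less. For (b), condition on all the maps up to time $s$ and use the convexity of the total variation distance.

For (c), note that the cone of $(x,t)$ avoids $Q$ when $x\notin Q^{+t}$. Hence both laws in \eqref{e:average} are concentrated on one and the same configuration outside $Q^{+t}$. Their marginals on $Q^{+t}$ involve only data in $Q^{+2t}$. It follows that $\rho(R,T)$ is the maximum of finitely many functions of $\K$, each a finite sum of absolute values of polynomials.
\end{proof}

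\subsection{Erasures}

Assume positive rates. Each $\Gamma_{x,u}$ is the constant map $w$ with probability $\kappa=\prod_{\mathbf v}\K(\mathbf v,w)>0$. For a finite set $\Sigma$ of space-time points, let $\Er_\Sigma$ be the event that this happens at every point of $\Sigma$, so that $\P(\Er_\Sigma)=\kappa^{|\Sigma|}$. The trace left by this erasure is measured by
\[
\theta^Q_t(\xi,\Sigma)=\TV\big(\Law(X^\xi_t,\Gamma^Q_t\mid\Er_\Sigma),\Law(X^\xi_t,\Gamma^Q_t)\big).
\]
This quantity is non-increasing in $Q$. If $\Sigma\subset Q\times\iv{1,t}$, the argument of Lemma \ref{l:window}(c) shows that it is unchanged when we keep only $\pi_{Q^{+t}}X^\xi_t$ and the maps in $(Q^{+2t}\setminus Q)\times\iv{1,t}$. We write $y+\Sigma$ for the translate of $\Sigma$ by $y$ in space.

To stop a discrepancy, it is enough to surround it by an erased wall while the interior equilibrates. For $s,h\geq1$, let
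\[
\Sigma_{s,h}=\big((B_{s+1}\setminus B_s)\times\iv{1,h}\big)\cup\big((B_s\setminus B_{s-h})\times\{h\}\big),
\]
where $B_{s-h}=\emptyset$ if $h>s$. Note that $|\Sigma_{s,h}|\leq Chs^{d-1}$.

\begin{lemma}\label{l:wall}
Assume \eqref{e:ergodic}. If $\xi$ and $\xi'$ agree outside $B_s$, $Q\supset B_s$ and $t\geq h$, then
\[
\Delta^Q_t(\xi,\xi')\leq\theta^Q_t(\xi,\Sigma_{s,h})+\theta^Q_t(\xi',\Sigma_{s,h})+2a|B_s|e^{-bh}.
\]
\end{lemma}

\begin{proof}
Condition on $\Er_{\Sigma_{s,h}}$. By induction on $u\leq h$, the configurations $X^\xi_u$ and $X^{\xi'}_u$ agree outside $B_s$, and their common value there is determined by the maps outside $B_s$. At time $h$, both equal $w$ on $B_s\setminus B_{s-h}$.

The cones of the points of $B_{s-h}\times\{h\}$ lie over $B_s$ and avoid $\Sigma_{s,h}$. So $\pi_{B_{s-h}}X^\xi_h$ has its unconditional law and is independent of the maps outside $B_s$, and the same holds for $\xi'$. By \eqref{e:ergodic}, the conditional laws of $(X^\xi_h,\Gamma^{B_s}_h)$ and $(X^{\xi'}_h,\Gamma^{B_s}_h)$ are therefore within distance $2a|B_s|e^{-bh}$. The same bound holds for $(X^\xi_t,\Gamma^Q_t)$ and $(X^{\xi'}_t,\Gamma^Q_t)$, which are obtained from these pairs using the independent maps after time $h$. The triangle inequality concludes.
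\end{proof}

\section{Proof of the main results}\label{s:proof}

We first show that, at equilibrium, erasures are forgotten. Given $b$ as in \eqref{e:ergodic}, set
\[
\beta=\frac{b}{2d+2},\qquad R_t=\lceil e^{\beta t}\rceil.
\]

\begin{lemma}\label{l:forget}
Assume \eqref{e:ergodic} and positive rates. There is $t_0$ such that, for all $t\geq t_0$, $s\geq1$ and $\Sigma\subset B_s\times\iv{1,\lfloor t/2\rfloor}$,
\[
\int\theta^{B_{2R_t}}_t(\xi,\Sigma)\,\mu(d\xi)\leq s^{d/2}\,\kappa^{-|\Sigma|/2}\,e^{-\beta t/3}.
\]
\end{lemma}

\begin{proof}
Write $R=R_t$, and take $t$ large enough that $t\leq R$. We may assume $s\leq R$, since otherwise the right-hand side exceeds $1$. Let $\mathcal Z$ be the set of $z\in(2s+1)\Z^d$ such that $z+B_s\subset B_R$. Then $|\mathcal Z|\geq C^{-1}(R/s)^d$. The sets $z+\Sigma$, $z\in\mathcal Z$, are disjoint, so the indicators $Z_z$ of the events $\Er_{z+\Sigma}$ are independent Bernoulli variables with parameter $\kappa^{|\Sigma|}$.

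Fix $\xi$. We apply Lemma \ref{l:info} with $Y=\pi_{B_{R+t}}X^\xi_t$, and with $O$ the family of maps in $(B_{R+2t}\setminus B_R)\times\iv{1,t}$. We have
\[
\log|\mathcal Y|\leq CR^d,\qquad\log|\mathcal O|\leq Ct^2R^{d-1}.
\]
The vector $Z$ is determined by the maps up to time $\lfloor t/2\rfloor$. Conditioning on these maps and applying \eqref{e:ergodic} to the remaining steps, we can take
\[
\alpha=a|B_{R+t}|e^{-bt/2}\leq C/R,
\]
because $e^{-bt/2}=e^{-(d+1)\beta t}\leq(2/R)^{d+1}$. The distances in Lemma \ref{l:info} are the numbers $\theta^{B_R}_t(\xi,z+\Sigma)$. Hence, for every $\xi$,
\begin{equation}\label{e:count}
\sum_{z\in\mathcal Z}\theta^{B_R}_t(\xi,z+\Sigma)^2\leq C\kappa^{-|\Sigma|}t^2R^{d-1}.
\end{equation}

Now integrate over $\mu$. Since $B_R\subset z+B_{2R}$ and $\mu$ is translation invariant, each term on the left of \eqref{e:count} has integral at least $\int\theta^{B_{2R}}_t(\xi,\Sigma)^2\mu(d\xi)$. This last integral is therefore at most $C\kappa^{-|\Sigma|}s^dt^2/R$. For large $t$ we have $Ct^2/R\leq e^{-2\beta t/3}$, and the Cauchy--Schwarz inequality concludes.
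\end{proof}

\begin{proof}[Proof of Theorem \ref{t:return}]
Start from $X_0\sim\mu$ and let $\Sigma=I\times\{1\}$. Given $\Er_\Sigma$, the law of $X_1$ is $\mu[I\leftarrow w]$, so that of $X_{t+1}$ is $\mu[I\leftarrow w]P^t$. The unconditional law of $X_{t+1}$ is $\mu$. By convexity and Lemma \ref{l:forget},
\[
\TV\big(\mu[I\leftarrow w]P^t,\mu\big)\leq\ell^{d/2}\kappa^{-|B_\ell|/2}e^{-\beta t/3}\qquad\text{for }t\geq t_0.
\]
Smaller values of $t$ are covered by increasing $C$.
\end{proof}

The next lemma passes from equilibrium to arbitrary initial conditions.

\begin{lemma}\label{l:finite}
For a PCA with positive rates, condition {\rm(ii)} implies condition {\rm(iii)}.
\end{lemma}

\begin{proof}
Let $\ell\to\infty$ along a sequence that realizes the limit inferior in (ii). Set
\[
s=\tau(\ell),\quad h=\lceil(5d/b)\log\ell\rceil,\quad R=2R_\ell+\ell,\quad Q=B_R,\quad T=2\ell+s.
\]
We have $s=O(\ell)$, by (ii) if $d\geq2$ and by Theorem \ref{t:return} if $d=1$. Thus $T=O(\ell)$. By (ii), the set $\Sigma=\Sigma_{s,h}$ has $o(\ell)$ points. For large $\ell$ it is contained in $B_{s+1}\times\iv{1,\lfloor\ell/2\rfloor}$. If $y\in B_\ell$, then $Q\supset y+B_{2R_\ell}$, so Lemma \ref{l:forget} gives, for large $\ell$,
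\begin{equation}\label{e:small}
\int\theta^Q_\ell(\xi,y+\Sigma)\,\mu(d\xi)\leq e^{-\beta\ell/4}\qquad\text{for all }y\in B_\ell.
\end{equation}

\emph{Step 1: erasing one more site.} Let $I\subset I'\subset B_\ell$ with $I'\setminus I=\{y\}$. Draw $\eta\sim\mu$ and run the basic coupling for $s$ steps from $\eta[I\leftarrow w]$ and from $\eta[I'\leftarrow w]$. The two resulting configurations agree outside $y+B_s$. By the definition of $\tau(\ell)$, each has a law within distance $\ell^{-3d}$ of $\mu$. We apply Lemma \ref{l:window}(b), then Lemma \ref{l:wall} translated by $y$, then \eqref{e:small}. As $\theta^Q_\ell$ takes values in $[0,1]$, we get
\[
\int\Delta^Q_{s+\ell}\big(\eta[I\leftarrow w],\eta[I'\leftarrow w]\big)\,\mu(d\eta)\leq2\big(e^{-\beta\ell/4}+\ell^{-3d}\big)+2a|B_s|e^{-bh}=O(\ell^{-3d}),
\]
uniformly in $I$ and $I'$.

\emph{Step 2: erasing the whole box.} Let $G(\eta)=\Delta^Q_{s+\ell}(\eta,\eta[B_\ell\leftarrow w])$. Erasing the sites of $B_\ell$ one at a time and using the triangle inequality gives $\int G\,d\mu=O(\ell^{-2d})$.

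\emph{Step 3: arbitrary initial conditions.} By Lemma \ref{l:window}(c), $G$ depends only on the coordinates in $Q^{+2(s+\ell)}$. This set has $O(e^{d\beta\ell})$ sites, and $d\beta<b/2$. So \eqref{e:ergodic} yields, uniformly in $\xi$,
\[
\E\,G(X^\xi_\ell)\leq\int G\,d\mu+O(e^{-b\ell/2})=O(\ell^{-2d}).
\]
If $\xi$ and $\xi'$ agree outside $\{0\}$, then $X^\xi_\ell[B_\ell\leftarrow w]=X^{\xi'}_\ell[B_\ell\leftarrow w]$. By Lemma \ref{l:window}(a) and (b),
\[
\Delta^Q_T(\xi,\xi')\leq\E\,\Delta^Q_{s+\ell}(X^\xi_\ell,X^{\xi'}_\ell)\leq\E\,G(X^\xi_\ell)+\E\,G(X^{\xi'}_\ell)=O(\ell^{-2d}).
\]
Hence $\rho(R,T)=O(\ell^{-d})$, which is less than $1$ for large $\ell$.
\end{proof}

We now draw the consequences of the finite-size condition. In the next two lemmas, $R$, $T$ and $\lambda\in(0,1)$ are fixed, with $\rho(R,T)\leq\lambda$. Iterating the condition gives a bound that holds for \emph{every} value of the maps outside the window.

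\begin{lemma}\label{l:iterate}
Let $\xi$ and $\xi'$ agree outside a finite set $I$, and let $Q\supset I^{+(t+R+T)}$. For every assignment $\omega$ of the maps outside $Q$,
\[
\TV\big(P^\omega_{0,t}(\xi,\cdot),P^\omega_{0,t}(\xi',\cdot)\big)\leq|I|\,\lambda^{\lfloor t/T\rfloor}.
\]
\end{lemma}

\begin{proof}
For a function $f$ of finitely many coordinates, let $\partial_xf$ be the largest value of $|f(\eta)-f(\eta')|$ over pairs $\eta,\eta'$ that agree outside $\{x\}$. We claim that, for $u\geq0$,
\begin{equation}\label{e:contract}
\partial_x\big(P^\omega_{u,u+T}f\big)\leq\lambda\max_{y\in x+B_T}\partial_yf\qquad\text{whenever }x+B_{R+2T}\subset Q.
\end{equation}
We may take $x=0$ and $u=0$. Let $\eta,\eta'$ agree outside $\{0\}$. Extend $\omega$ to an assignment $\omega'$ outside $B_R$ by drawing the maps in $Q\setminus B_R$ at random. The laws $\nu=P^{\omega'}_{0,T}(\eta,\cdot)$ and $\nu'=P^{\omega'}_{0,T}(\eta',\cdot)$ have finite support. They have the same marginal outside $B_T$, since the basic coupling makes the two configurations agree there. By Lemma \ref{l:marginal},
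\[
|\nu f-\nu'f|\leq\TV(\nu,\nu')\,(2T+1)^d\max_{y\in B_T}\partial_yf.
\]
By Lemma \ref{l:window}(c), $\TV(\nu,\nu')$ depends on $\omega'$ only within $B_{R+2T}$, where $\omega'$ was drawn at random. Its mean is therefore $\Delta^{B_R}_T(\eta,\eta')$, and \eqref{e:contract} follows.

Let $f$ take values in $[0,1]$, and let $n=\lfloor t/T\rfloor$. The function $P^\omega_{nT,t}f$ also takes values in $[0,1]$. For $x\in I$, apply \eqref{e:contract} $n$ times. This is allowed because $x+B_{(n-1)T+R+2T}\subset Q$, and it gives $\partial_x(P^\omega_{0,t}f)\leq\lambda^n$. Sum over $x\in I$ and take the supremum over $f$.
\end{proof}

The flow will be built in $m=2^d$ stages. Take an integer $t\geq R+T$ and set $M=(4m+12)t$. Tile $\Z^d$ by the cubes $Mz+\iv{0,M-1}^d$, and sort them into $m$ classes according to $z$ modulo $2$. Let $\mathcal C_j$ be the union of the cubes of class $j$, and set
\[
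D_j=(\mathcal C_{j+1}\cup\cdots\cup\mathcal C_m)^{+2jt},\qquad0\leq j\leq m.
\]
Thus $D_0=\Z^d$ and $D_m=\emptyset$. After stage $j$, dependence on the initial condition will be confined to $D_j$ with high probability. Set also
\[
\alpha_t=(2M)^d\lambda^{\lfloor t/T\rfloor},\qquad\varepsilon_t=\big((2M)^d\log_2|\A|+4\big)\alpha_t.
\]
Both tend to $0$ exponentially fast in $t$. We take $t$ large enough that $\varepsilon_t<1$.

\begin{lemma}\label{l:stage}
For $1\leq j\leq m$, there is a random map $\Psi_j$, together with a marking of each cube of class $j$ as good or bad, such that:
\begin{itemize}
\item[(a)] $\Psi_j(\xi)$ has law $P^{2t}(\xi,\cdot)$, and each cube is bad with probability $\varepsilon_t$;
\item[(b)] $\Psi_j$ is built in a $2M$-periodic way from independent variables attached to the sites, and $\Psi_j(\xi)(x)$ depends only on these variables and on $\xi$ within $x+B_{2M}$;
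\item[(c)] if $x\notin D_j$ and all cubes of class $j$ that meet $x+B_{2M}$ are good, then $\Psi_j(\xi)(x)$ depends on $\xi$ only through its restriction to $(x+B_{2M})\setminus D_{j-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For each cube of class $j$, let $V$ be the cube thickened by $2(j-1)t$, and let $W=V^{+8t}$. The sets $W$ are pairwise disjoint and have side at most $2M$. Let $E=(\mathcal C_{j+1}\cup\cdots\cup\mathcal C_m)^{+2(j-1)t}$. Then $D_{j-1}$ is the union of $E$ and the sets $V$, while $D_j=E^{+2t}$.

The \emph{inner} maps of a cube are those indexed by
\[
\big(V^{+2t}\times\iv{1,t}\big)\cup\big(V^{+5t}\times\iv{t+1,2t}\big).
\]
The maps up to time $2t$ that are inner for no cube of class $j$ are called \emph{outer}. We draw the outer maps once, from their usual law, and denote them by $\omega$. The inner maps will depend on $\xi$.

Fix a cube and define
\[
J_1=V^{+3t}\setminus E^{+t},\qquad J_2=V^{+6t}\setminus E^{+2t},\qquad\chi=\pi_{W\setminus D_{j-1}}\xi.
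\]
Consider first the basic coupling, conditionally on $\omega$. The pattern $\pi_{J_2}X^\xi_{2t}$ depends on $X^\xi_t$ only within $V^{+7t}\setminus E^{+t}$. On the part of this set outside $J_1$, the configuration $X^\xi_t$ is a function of $\omega$ and $\chi$, because the relevant cones stay in $W$ and avoid $V^{+2t}$ and $E$. On $J_1$, it is a function of $\omega$, $\chi$, $\pi_V\xi$ and the inner maps up to time $t$. So the conditional law of $\pi_{J_2}X^\xi_{2t}$ has the form $K_1K_2(\pi_V\xi,\cdot)$. Here $K_1$ is a kernel from $\A^V$ to $\A^{J_1}$, $K_2$ is a kernel from $\A^{J_1}$ to $\A^{J_2}$, and both depend only on $\chi$ and on $\omega$ within $W$.

Apply Lemma \ref{l:iterate} to the first $t$ steps with $I=V$ and $Q=V^{+2t}$, and to the last $t$ steps with $I=J_1$ and $Q=V^{+5t}$. It shows that any two rows of $K_1$, or of $K_2$, are within distance $\alpha_t$. By Lemma \ref{l:doeblin}, there is a law $\varrho_{\omega,\chi}$ on $\A^{J_2}$, depending only on $\chi$ and on $\omega$ within $W$, such that
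\[
K_1K_2(\zeta,\cdot)\geq(1-\varepsilon_t)\varrho_{\omega,\chi}\qquad\text{for all }\zeta\in\A^V.
\]

Attach to a corner of each cube an independent mark, good with probability $1-\varepsilon_t$, and two independent uniform variables. Use the first variable to draw a pattern $Y$. If the cube is good, draw it from $\varrho_{\omega,\chi}$. If it is bad, draw it from
\[
\big(K_1K_2(\pi_V\xi,\cdot)-(1-\varepsilon_t)\varrho_{\omega,\chi}\big)/\varepsilon_t.
\]
Use the second variable to draw the inner maps of the cube from their conditional law given $\omega$ and $\pi_{J_2}X^\xi_{2t}=Y$. Both steps involve $\xi$ and $\omega$ only within $W$. We follow the same recipe in every period. Finally, let $\Psi_j(\xi)$ be the configuration at time $2t$ obtained from $\xi$ with these inner and outer maps.

For fixed $\xi$, and conditionally on $\omega$, the inner maps of different cubes are independent and have their usual law. This proves (a). If the cone of $(x,2t)$ contains an inner map of some cube, then $x\in W$, so $W\subset x+B_{2M}$. This proves (b).

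For (c), let $x\notin D_j$. If $x\in V^{+6t}$ for some cube, then $x\in J_2$ and $\Psi_j(\xi)(x)=Y(x)$. The cube is good, so $Y$ depends on $\xi$ only through $\chi$. Otherwise, the cone of $(x,2t)$ contains no inner map, and its base $x+B_{2t}$ avoids $D_{j-1}$. In both cases (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(i) $\Rightarrow$ (ii). The laws $P^t(\xi,\cdot)$ and $\mu[I^{+t}\leftarrow\pi_{I^{+t}}\xi]P^t$ have the same marginal on $I$. Hence \eqref{e:recover} bounds the left-hand side of \eqref{e:ergodic} by $a|I|(2t+1)^de^{-bt}$, and \eqref{e:ergodic} holds with other constants. Moreover, \eqref{e:recover} gives $\tau(\ell)=O(\log\ell)$.

(ii) $\Rightarrow$ (iii) is Lemma \ref{l:finite}.

(iii) $\Rightarrow$ (iv). Take the maps of Lemma \ref{l:stage} independent of one another, and let $\Phi=\Psi_m\circ\cdots\circ\Psi_1$. Then $\Phi(\xi)$ has law $P^L(\xi,\cdot)$ with $L=2mt$, and $\Phi$ has range $r=2mM$. Grouping the underlying variables in cells of side $2M$ puts $\Phi$ in the local form required of a flow.

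By Lemma \ref{l:stage}(c) and induction on $j$, the function $\pi_x\circ\Psi_j\circ\cdots\circ\Psi_1$ is constant whenever $x\notin D_j$ and all cubes meeting $x+B_{2jM}$ are good. Since $D_m=\emptyset$, we obtain, for every $x$,
\[
\P(\pi_x\circ\Phi\text{ is not constant})\leq p:=(4m+2)^d\varepsilon_t.
\]
As $r$ is linear in $t$, we can fix $t$ so large that $(2r+1)^dp<1$.

Let $\Phi_1,\Phi_2,\ldots$ be independent copies of $\Phi$. If $N_x>n$, there are sites $x_1=x,x_2,\ldots,x_n$ with $|x_{k+1}-x_k|\leq r$ such that none of the functions $\pi_{x_k}\circ\Phi_k$ is constant. By independence and a union bound, $\P(N_x>n)\leq((2r+1)^dp)^n$.

(iv) $\Rightarrow$ (i). The maps $\Phi_k$ have some finite range $r'$. If $\xi$ and $\xi'$ agree outside $I$, their images under $\Phi_1\circ\cdots\circ\Phi_n$ can differ only at sites $x\in I^{+nr'}$ with $N_x>n$. Hence
\[
\TV\big(P^{nL}(\xi,\cdot),P^{nL}(\xi',\cdot)\big)\leq|I|(2nr'+1)^dc_1e^{-c_2n}.
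\]
An invariant measure $\mu$ exists by compactness. Take $\xi'=\xi[I\leftarrow\zeta]$ and integrate over $\xi\sim\mu$. Since total variation distances do not increase with time, \eqref{e:recover} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:stable}]
Choose $R$, $T$ and $\lambda$ with $\rho(R,T)<\lambda<1$. By Lemma \ref{l:window}(c), this inequality holds in a neighbourhood of $\K$, and so does the positive rates condition. Theorem \ref{t:main} thus applies throughout the neighbourhood. Averaging Lemma \ref{l:iterate} over $\omega$ and over $\xi\sim\mu$ gives \eqref{e:recover} with constants that depend only on $T$ and $\lambda$. Then \eqref{e:ergodic} follows as in the proof of (i) $\Rightarrow$ (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:classes}]
(a) Let $X_0\sim\mu$ and $\Er=\Er_{I\times\{1\}}$. Then $\mu[I\leftarrow w]=g\mu$, where $g(X_1)=\P(\Er\mid X_1)/\P(\Er)$. The probability $\P(\Er\mid X_0,X_1)$ is a function of $\pi_{I^{+1}}X_0$ and $\pi_IX_1$. By reversibility, the law of $X_0$ given $X_1$ is $P(X_1,\cdot)$, so $g$ depends only on the coordinates in $I^{+2}$. By reversibility again, $(g\mu)P^t=(P^tg)\mu$, and this density depends only on the coordinates in $I^{+(t+2)}$. The distance from $(g\mu)P^t$ to $\mu$ therefore equals the distance between their marginals on $I^{+(t+2)}$. By \eqref{e:ergodic}, it is at most $a|I|(2t+5)^de^{-bt}$. Thus $\tau(\ell)=O(\log\ell)$ and (ii) holds.

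(b) Let $\kappa_0>0$ be the smallest entry of $\K$. Since $\mu=\mu P$, we have $\mu[I\leftarrow\zeta]\leq\kappa_0^{-|I|}\mu$. Hence
\[
\KL\big(\mu[I\leftarrow\zeta]P^t\,\|\,\mu\big)\leq\lambda^{\lfloor t/T\rfloor}|I|\log(1/\kappa_0),
\]
and Pinsker's inequality gives (i).

(c) We check (b) by the argument of \cite{MarTaa}. Let $\mu=q^{\otimes\Z^d}$ be invariant, and choose $\epsilon\in(0,1)$ with $\K(\mathbf v,\cdot)\geq\epsilon q$ for all $\mathbf v$. Then $P=P_0N$, where $P_0$ is the PCA with kernel $(\K-\epsilon q)/(1-\epsilon)$, and $N$ resamples each site from $q$ independently with probability $\epsilon$. The operator $N$ fixes $\mu$ and acts injectively on finite marginals, so $\mu P_0=\mu$.

For a finite set $J$, let $S\subset J$ be the random set of sites that $N$ does not resample. By convexity and the chain rule, every $\nu$ satisfies
\[
\KL\big(\pi_J(\nu N)\,\|\,\pi_J\mu\big)\leq\E\,\KL(\pi_S\nu\,\|\,\pi_S\mu)\leq(1-\epsilon)\,\KL(\pi_J\nu\,\|\,\pi_J\mu).
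\]
Taking the supremum over $J$, and using that $P_0$ does not increase relative entropy, we get $\KL(\nu P\|\mu)\leq(1-\epsilon)\KL(\nu\|\mu)$.

(d) In the notation of Lemma \ref{l:iterate}, the hypothesis gives $\max_x\partial_x(P^Tf)\leq\lambda\max_y\partial_yf$. Iterating, we find $\TV(P^t(\xi,\cdot),P^t(\xi',\cdot))\leq|I|\lambda^{\lfloor t/T\rfloor}$ whenever $\xi$ and $\xi'$ agree outside $I$. Integrating over an invariant measure gives (i).
\end{proof}

\end{document}
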